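\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{THM:main}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\varphi}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Ze}{\mathcal{Z}}

\title[Primitivity by averaging]{Primitivity by averaging for minimal substitution subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maloney and Rust proved that every non-empty minimal substitution subshift is topologically conjugate to one generated by a primitive substitution. We give a short, self-contained proof. The primitive substitution is obtained in one step, by cutting a substituted sequence at the moving averages of its usual cutting points. The conjugacy is simply the passage to a higher block presentation.
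\end{abstract}

\maketitle

\section{Preliminaries}\label{SEC:prelims}

\subsection{Outline}

A substitution can generate a minimal subshift without being primitive. The standard example is the Chacon substitution $0\mapsto 0010$, $1\mapsto 1$, under which the letter $1$ never grows. Maloney and Rust \cite[Theorem 2.1]{MR} showed that such substitutions produce no new dynamical systems. The purpose of this note is to give a simpler proof of their theorem, in the following slightly sharper form.

\begin{mainthm}
If the subshift $X_\sub$ of a substitution $\sub$ is non-empty and minimal, then some higher block presentation of $X_\sub$ equals $X_\theta$ for a primitive substitution $\theta$. In particular, $X_\sub$ and $X_\theta$ are topologically conjugate.
\end{mainthm}

The idea is as follows. A sequence $\sub^m(x)$ comes cut into the pieces $\sub^m(x_i)$, some of which may stay short however large $m$ is. Outside the periodic case, minimality ensures that every run of $n$ consecutive pieces includes a long one, with $n$ independent of $m$. If each cutting point is replaced by the average of $n$ consecutive cutting points, then \emph{all} the pieces become long. The new pieces define a substitution on words of length $n+1$. It is primitive because, in a minimal subshift, a long enough word contains all of these words.

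The proof is given in Section \ref{SEC:minimal}, which begins with a comparison with earlier work. Section \ref{SEC:examples} contains a worked example and two remarks.

\subsection{Subshifts and Block Presentations}

We use the terminology of \cite{MR}. A \emph{substitution} on a finite alphabet $\Al$ is a map $\sub$ from $\Al$ to the set $\Al^+$ of non-empty words. It acts on words and on $\Al^\Z$ by concatenation, with $\sub(x_0)$ starting at position $0$ of $\sub(x)$. It is \emph{primitive} if, for some $p\geq 1$, each word $\sub^p(a)$ with $a\in\Al$ contains every letter.

The subwords of the words $\sub^k(a)$, for $a\in\Al$ and $k\geq 0$, are called \emph{admitted}. The subshift $X_\sub\subseteq\Al^\Z$ consists of the sequences whose subwords are all admitted, and it carries the shift $\sigma(x)_i=x_{i+1}$. A word \emph{occurs in} a subshift if it is a subword of one of its points, and the words occurring in $X_\sub$ are called \emph{legal}. We do not assume that every letter is legal.

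A word $u$ is \emph{bounded} if the lengths $|\sub^k(u)|$ are bounded, and \emph{expanding} otherwise. Thus $u$ is expanding if and only if it contains an expanding letter, and if and only if $\sub(u)$ is expanding.

A non-empty subshift is \emph{minimal} if each of its orbits is dense. The proof uses only three general facts.

\begin{enumerate}
\item[(F1)] We have $\sub(X_\sub)\subseteq X_\sub$, because $\sub$ takes admitted words to admitted words.

\item[(F2)] If $u$ occurs in a minimal subshift $X$, then $u$ is a subword of every sufficiently long word occurring in $X$. Indeed, the shifts of the cylinder of $u$ cover $X$, so by compactness finitely many of them do.

\item[(F3)] For a subshift $X$ and $n\geq 0$, let $\Ze$ be the set of words of length $n+1$ occurring in $X$. The map
\[
\beta\colon X\to\Ze^\Z,\qquad \beta(x)_i=x_i\ldots x_{i+n},
\]
is a topological conjugacy onto its image, with inverse given by reading first letters. The image is the \emph{higher block presentation} of $X$ with block length $n+1$.
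\end{enumerate}

\section{The Minimal Case}\label{SEC:minimal}

\begin{thm}\label{THM:main}
If the subshift $X_\sub$ of a substitution $\sub$ is non-empty and minimal, then some higher block presentation of $X_\sub$ equals $X_\theta$ for a primitive substitution $\theta$. In particular, $X_\sub$ and $X_\theta$ are topologically conjugate.
\end{thm}

A one-sided precursor of the conjugacy statement was sketched by Durand \cite[Section 6.2]{D}. The proof of Maloney and Rust begins with a characterisation of \emph{tame} substitutions, those with finitely many bounded legal words, and uses it to find a fixed point of a power of $\sub$. It then builds an auxiliary primitive substitution on return words. Finally it applies \cite[Proposition 3.1]{D}, which splits the return words back into letters by means of a second primitive substitution. B\'eal, Perrin and Restivo \cite[Section 10]{BPR} adapt this route to morphisms that may erase letters. Shimomura \cite{Sh} gives another treatment of tameness and its relation to minimality. A more general conjugacy theorem, for uniformly recurrent morphic sequences, is proved with return words by Durand and Leroy \cite[Theorem 3.1]{DL}; see also \cite{DOP}. We do not reprove that generalisation.

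The proof below needs no tameness, fixed point, linear recurrence or return words, and it has no auxiliary substitution. Its ingredients have the following sources. Lemma \ref{LEM:letter} uses only the easy part of the classical analysis of bounded letters, which goes back to \cite{ER,P} and appears in \cite[Lemma 2.8]{MR}. The periodic case is handled as in \cite{MR}. The substitution $\theta$ is a modification of the usual substitution on blocks \cite[Chapter 5]{Q}. Averaging along orbits is a familiar way of making expansion uniform, in the spirit of adapted metrics in hyperbolic dynamics. What is added here is the observation that averaging the cutting points makes the block substitution primitive.

\subsection{Periodicity and Expanding Letters}

\begin{lemma}\label{LEM:letter}
If $X_\sub$ is non-empty, then it contains a $\sigma$-periodic point or some expanding letter is legal.
\end{lemma}

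\begin{proof}
There are arbitrarily long admitted words, so there is an expanding letter. The image of each expanding letter contains an expanding letter, and $\Al$ is finite. Hence there are an expanding letter $c$ and a power $\tau=\sub^q$, with $q\geq 1$, such that $\tau(c)=ucv$ for some words $u$ and $v$. As $c$ is expanding, $u$ and $v$ are not both empty. By left--right symmetry we may assume that $v$ is non-empty. For each $k\geq 1$ the word $\tau^k(c)$ ends with $v\,\tau(v)\ldots\tau^{k-1}(v)$, so every subword of the one-sided sequence
\[
\xi=v\,\tau(v)\,\tau^2(v)\ldots
\]
is admitted.

If $v$ is bounded, then the words $\tau^k(v)$ take finitely many values, and each determines the next. So $\xi$ has a periodic tail $www\ldots$, and the periodic point $\ldots ww.ww\ldots$ lies in $X_\sub$.

If $v$ is expanding, then each $\tau^k(v)$ contains an expanding letter, so some expanding letter $b$ appears infinitely often in $\xi$. Then $b$ is the central letter of arbitrarily long admitted words, and compactness gives $x\in X_\sub$ with $x_0=b$.
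\end{proof}

\subsection{An Averaged Substitution}\label{SUBSEC:new}

Suppose that $X_\sub$ is minimal and that $b$ is a legal expanding letter. We make three choices, the first two by (F2).

\begin{enumerate}
\item Choose $n\geq 2$ such that every legal word of length $n$ contains $b$. Let $\Ze$ be the set of legal words of length $n+1$, and let $Y=\beta(X_\sub)\subseteq\Ze^\Z$ be the block presentation in (F3). It is minimal, and every letter of $\Ze$ occurs in it.
\item Choose $K\geq n$ such that every word of length $K$ occurring in $Y$ contains every letter of $\Ze$.
\item Choose a power $\psi=\sub^m$ such that $|\psi(b)|\geq nK$.
\end{enumerate}

For $x\in X_\sub$, let $t_i$ be the position in $\psi(x)$ at which $\psi(x_i)$ starts. That is, $t_0=0$ and $t_{i+1}-t_i=|\psi(x_i)|$ for all $i\in\Z$. Define new cutting points by
\[
s_i=\left\lfloor\frac{t_i+t_{i+1}+\cdots+t_{i+n-1}}{n}\right\rfloor .
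\]
When $i$ increases by one, the numerator increases by $t_{i+n}-t_i=|\psi(x_i\ldots x_{i+n-1})|$. This is at least $nK$, since $x_i\ldots x_{i+n-1}$ contains $b$. Also, an average lies between its least and greatest terms. Therefore
\begin{equation}\label{EQ:cuts}
s_{i+1}\geq s_i+K\qquad\text{and}\qquad t_i\leq s_i\leq t_{i+n-1}.
\end{equation}
Put $y=\beta(\psi(x))$, which lies in $Y$ by (F1).

\begin{lemma}\label{LEM:theta}
There is a substitution $\theta\colon\Ze\to\Ze^+$ such that, for all $x\in X_\sub$ and $i\in\Z$,
\begin{equation}\label{EQ:theta}
\theta(\beta(x)_i)=y_{s_i}\,y_{s_i+1}\ldots y_{s_{i+1}-1}.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is non-empty by \eqref{EQ:cuts}. We must show that it depends only on the word $\beta(x)_i=x_i\ldots x_{i+n}$. It lists, in order, the subwords of length $n+1$ in the part of $\psi(x)$ with positions in $[s_i,s_{i+1}+n)$. By \eqref{EQ:cuts} and $K\geq n$,
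\[
t_i\leq s_i\qquad\text{and}\qquad s_{i+1}+n\leq s_{i+2}\leq t_{i+n+1}.
\]
So this part lies inside the word $\psi(x_i\ldots x_{i+n})$, which occupies $[t_i,t_{i+n+1})$. Its place within that word is given by $s_i-t_i$ and $s_{i+1}-t_i$. As $t_i$ is an integer, these two numbers are the integer parts of averages of the differences $t_j-t_i$ with $i\leq j\leq i+n$, and those differences are determined by $x_i\ldots x_{i+n}$.
\end{proof}

\subsection{Primitivity and Conjugacy}\label{SUBSEC:proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Suppose first that $X_\sub$ contains a periodic point $\ldots ww.ww\ldots$. By minimality $X_\sub$ is the orbit of this point. On the alphabet of letters appearing in $w$, set $\theta(a)=ww$ for every $a$. Then $\theta$ is primitive, and the words $\theta^k(a)$ with $k\geq 1$ are arbitrarily high powers of $w$. So $X_\theta=X_\sub$, and block length $1$ suffices.

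Otherwise Lemma \ref{LEM:letter} provides a legal expanding letter, and we take $Y$ and $\theta$ from Section \ref{SUBSEC:new}. For each $z\in\Ze$, the word $\theta(z)$ occurs in $Y$ and has length at least $K$, by \eqref{EQ:cuts} and \eqref{EQ:theta}. It therefore contains every letter of $\Ze$, so $\theta$ is primitive.

Concatenating \eqref{EQ:theta} over all $i$ gives $\theta(\beta(x))=\sigma^{s_0}(y)$, and hence $\theta(Y)\subseteq Y$. Thus every word $\theta^k(z)$ occurs in $Y$. Conversely, $|\theta^k(z)|\geq K^k\to\infty$, so by (F2) every word occurring in $Y$ is a subword of some $\theta^k(z)$. The words admitted by $\theta$ are therefore exactly the words occurring in the subshift $Y$. This gives $X_\theta=Y$, which is conjugate to $X_\sub$ by (F3).
\end{proof}

\section{Examples and Remarks}\label{SEC:examples}

\begin{example}
Let $\sub\colon 0\mapsto 0010,\ 1\mapsto 1$ be the Chacon substitution. Every legal word of length $2$ contains the expanding letter $0$, so we take $n=2$. The alphabet $\Ze$ consists of
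\[
A=000,\quad B=001,\quad C=010,\quad D=100,\quad E=101.
\]
The usual block substitution, which cuts at the points $t_i$, sends $D$ to $D$ and so is not primitive.

Already for $\psi=\sub$, the inequalities \eqref{EQ:cuts} hold with $K=2$. This is enough for every step of the proof except primitivity, which we check by hand. Averaging moves each cut to the middle of the piece on its right, rounding down. For instance, in $\sub(00100)$ the cuts
\[
|\,0010\,|\,0010\,|\,1\,|\,0010\,|\,0010
\qquad\text{become}\qquad
00\,|\,1000\,|\,10\,|\,100\,|\,1000\,|\,10 .
\]
Listing the words of length $3$ that start in each new piece gives
\[
\theta\colon\quad A\mapsto DABC,\quad B\mapsto DABC,\quad C\mapsto EC,\quad D\mapsto DBC,\quad E\mapsto DBC .
\]
Every image contains $C$, and $\theta^3(C)$ contains all five letters. So $\theta$ is primitive, and it generates the $3$-block presentation of the Chacon subshift.
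\end{example}

\begin{remark}
The block length in Theorem \ref{THM:main} cannot be bounded in terms of $|\Al|$. By \cite[Proposition 3.1]{MR}, for each $r\geq 2$ there is a minimal substitution on two letters whose tiling space has first \v{C}ech cohomology of rank $r$. This rank is a conjugacy invariant, and it is at most $k^2-k+1$ for a primitive substitution on $k$ letters \cite{GM}. A presentation of a two-letter subshift with block length $\ell$ has at most $2^\ell$ letters, so these examples require $4^\ell\geq r$.
\end{remark}

\begin{remark}
The same proof covers morphisms that may send letters to the empty word, as in \cite{BPR}. In Lemma \ref{LEM:letter}, the words $u$ and $v$ cannot both be erased by a power of $\tau$, since $c$ is expanding. So we may assume that every $\tau^k(v)$ is non-empty and continue as before. In Section \ref{SUBSEC:new}, the sequence $(t_i)$ is now only non-decreasing, which suffices for \eqref{EQ:cuts}. The inequality $t_{i+n}-t_i\geq nK$ shows that $\psi(x)$ is still bi-infinite, and it lies in $X_\sub$ for the reason given in (F1). Nothing else changes.
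\end{remark}

\end{document}
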